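\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lm}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Gr}{Gr}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\dto}{\dashrightarrow}

\title{A circle of Sarkisov links from a single quintic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Fano varieties; Sarkisov program; pliability; intermediate Jacobian.}
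\subjclass[2020]{14E05, 14E08, 14E30, 14J45}

\begin{document}

\begin{abstract}
A theorem of Ahmadinezhad and Zucconi says that a general Pfaffian Fano $3$-fold in $\PP(1,1,1,1,2,2,3)$ is irrational and lies on a circle of Sarkisov links through three inequivalent Mori fibre spaces. We give a simpler proof. Every model is a contraction of one quintic in $\PP(1,1,1,1,2)$, and the links are read off from the divisors contracted, without computing any flip or flop. Irrationality is deduced from that of the cubic $3$-fold.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We work over $\C$. The word \emph{general} always refers to a dense Zariski open set of parameters.

The minimal model program turns a uniruled $3$-fold into a Mori fibre space (Mfs), which is seldom unique. The \emph{pliability} of a Mfs, introduced in \cite{CM}, counts the Mfs birational to it up to square equivalence (Definition~\ref{square}). Birational maps between Mfs factor into Sarkisov links, and two factorisations of the same map form a \emph{relation} in the sense of Kaloghiros \cite{Kal}. Our subject is the following result of Ahmadinezhad and Zucconi \cite{AZ}.

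\begin{theorem}\label{main}
Let $X\subset\PP(1,1,1,1,2,2,3)$ be a general Fano $3$-fold of codimension three.
\begin{enumerate}[(i)]
\item $X$ has exactly two singular points, of types $\frac12(1,1,1)$ and $\frac13(1,1,2)$.
\item There is a birational map from $X$ to a Mfs $Z\to\PP^1$ whose fibres are cubic surfaces.
\item This map has two factorisations into Sarkisov links,
\[X\dto Y\dto Z\qquad\text{and}\qquad X\dto\widetilde Z\dto Z,\]
where $Y=Y_{3,3}\subset\PP(1,1,1,1,1,2)$ is a Fano $3$-fold and $\widetilde Z/\PP^1$ is square equivalent to $Z/\PP^1$. Thus the links form a circle.
\item The pliability of $X$ is at least three.
\item $X$ is not rational.
\end{enumerate}
\end{theorem}

The proof in \cite{AZ} plays four $2$-ray games on toric varieties and restricts each wall crossing to the $3$-fold. It also describes the individual flips and flops, which the theorem does not require. We replace these computations by one observation: projecting $X$ from both singular points gives a terminal quintic $V\subset\PP(1,1,1,1,2)$, and $X$, $Y$, $Z$, $\widetilde Z$ are all contractions of $V$. Every variety met along a link is then terminal for a general reason, and the circle commutes by construction.

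The principle that terminal Fano varieties with class group of rank three govern relations is not new. See Choi and Shokurov \cite{CS} and Kaloghiros \cite{Kal}, and later \cite{BLZ,He}. We prove the little that we need in \S\ref{sec:mfs}. Taking a ratio in two ways is a standard device \cite{CM}, and the passage from $Y_{3,3}$ to a cubic fibration through a quartic containing a plane is well known; compare \cite{BCZ,Ok}.

For (v), the paper \cite{AZ} refers to Cheltsov \cite{Ch2}, who treats very general smooth cubic fibrations by degenerating them to conic bundles; see also \cite{Ch1}. The fibration $Z$ is singular, so that result does not apply as it stands. We argue directly, by degenerating a quartic model of $X$ to a hyperplane and a smooth cubic $3$-fold. The use of limits of intermediate Jacobians follows Beauville \cite{Be} and Bardelli \cite{Ba}; a recent instance involving a cubic $3$-fold is \cite[\S5]{Ag}.

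\section{Mori fibre spaces and links between them}\label{sec:mfs}

\begin{defi}\label{square}
A \emph{Mori fibre space} is a surjective morphism $M\to S$ of normal projective varieties, with connected fibres and $\dim S<\dim M$, such that $M$ is $\Q$-factorial and terminal, $\rho(M/S)=1$, and $-K_M$ is ample over $S$. Two Mfs are \emph{square equivalent} if their generic fibres are isomorphic over some birational identification of the bases.
\end{defi}

\subsection{Models of a terminal Fano $3$-fold}
Let $V$ be a terminal projective $3$-fold with $-K_V$ ample. We do not assume that $V$ is $\Q$-factorial.

\begin{defi}
A \emph{contraction} of $V$ is a normal projective variety $M$ with a birational map $V\dto M$ whose inverse contracts no divisor. We write $\Ex(M)$ for the set of prime divisors of $V$ that are contracted. A \emph{model} of $V$ is a $\Q$-factorial contraction.
\end{defi}

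A divisor and its birational transforms are denoted by the same letter. A rational function whose zeros and poles all lie in $\Ex(M)$ is regular on $M$, hence constant. Therefore
\begin{equation}\label{rank}
\rk\Cl M=\rk\Cl V-|\Ex(M)|.
\end{equation}

We use two results on a $\Q$-factorial projective klt pair $(M,\Delta)$. If $-(K_M+\Delta)$ is ample, then $M$ is a Mori dream space \cite[Corollary 1.3.2]{BCHM}. If $\Gamma$ is an exceptional divisor over $M$ with discrepancy $d(\Gamma;M,\Delta)\le0$, then there is a projective birational morphism $W\to M$, with $W$ $\Q$-factorial, whose only exceptional divisor is $\Gamma$ \cite[Corollary 1.4.3]{BCHM}.

\begin{lm}\label{models}
A model $M$ of $V$ is a terminal Mori dream space with $-K_M$ big. For each $\Gamma\in\Ex(M)$ there is a morphism of models $W\to M$ whose only exceptional divisor is $\Gamma$.
\end{lm}

\begin{proof}
Let $H$ be a general member of a very ample system $|-mK_V|$ with $m\geq2$. Put $\Delta=H/m$, and let $\Delta_M$ be its transform on $M$. The pair $(V,\Delta)$ is terminal and $K_V+\Delta\sim_\Q0$. Hence $K_M+\Delta_M\sim_\Q0$, and the two pairs have the same discrepancies. For a divisor $\Gamma$ exceptional over $M$ this gives
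\[d(\Gamma;M)=d(\Gamma;V,\Delta)+\mult_\Gamma\Delta_M.\]
If $\Gamma$ is exceptional over $V$, the first term is positive. If $\Gamma\in\Ex(M)$, the first term is zero and the second is positive. Otherwise the map $M\dto V$, which is regular off $\Delta_M$, would be regular at the generic point of the centre of $\Gamma$, and would map a point or a curve onto the surface $\Gamma\subset V$. So $M$ is terminal.

The divisor $\Delta_M\sim_\Q-K_M$ is big. Write it, up to $\Q$-linear equivalence, as an ample divisor plus an effective divisor $\Theta$. For small $\delta>0$ the pair $(M,(1-\delta)\Delta_M+\delta\Theta)$ is klt with anti-ample log canonical class, so $M$ is a Mori dream space. The last assertion holds because $d(\Gamma;M,\Delta_M)=0$ for $\Gamma\in\Ex(M)$.
\end{proof}

\subsection{The $2$-ray game on a model}
Let $S$ be a point or $\PP^1$, and let $W\to S$ be a surjective morphism with connected fibres from a model, with $\rho(W/S)=2$. On a Mori dream space the minimal model program can be run for any divisor \cite[Proposition 1.11]{HK}. So the $2$-ray game \cite[\S2.2]{Co} can be played from both extremal rays of $W/S$. It gives a finite chain of log flips over $S$,
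\[W_0\dto\cdots\dto W_n,\]
passing through $W$. At each end there remains an extremal contraction which is divisorial or of fibre type. The relative nef cones of the $W_i$ fill the relative movable cone, which consists of the classes that are non-negative on the two end rays. Relatively nef divisors on the $W_i$ are relatively semiample.

Such a diagram is a \emph{Sarkisov link} if all its $3$-folds are terminal and each end is either a Mfs or a $K$-negative divisorial contraction onto a Mfs with base $S$.

Call a prime divisor $\Gamma\subset W$ \emph{rigid} if it dominates $S$ and $h^0(W_\eta,m\Gamma)=1$ for all $m\ge1$, where $W_\eta$ is the generic fibre.

\begin{lm}\label{game}
The $2$-ray game on $W/S$ is a Sarkisov link, and every rigid divisor is contracted at one of its ends. If $S$ is a point and $M$ is a model with $\rho(M)=1$ and $\Ex(M)=\Ex(W)\sqcup\{\Gamma\}$, then one end contracts $\Gamma$ and has target $M$.
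\end{lm}

\begin{proof}
All the $3$-folds in the game are models, so they are terminal with $-K$ big. A divisorial contraction onto a terminal variety is $K$-negative. On a fibration of relative Picard number one, a big divisor is relatively ample. So the game is a Sarkisov link.

A rigid divisor is not semiample over $S$ on any $W_i$. It is therefore negative on one of the end rays, and so it is the exceptional divisor of that ray.

In the last assertion $\Gamma$ is rigid, since a function with poles only along $\Gamma$ is regular on $M$. The target of the end contracting $\Gamma$ is isomorphic to $M$ in codimension one. Both have ample anticanonical class, so the map between them is an isomorphism.
\end{proof}

\section{The Pfaffian model and its singularities}

Take coordinates $x_0,x_1,x_2,x_3,t,y,z$ of weights $1,1,1,1,2,2,3$. As in \cite{AZ}, the $3$-fold $X$ is given by the $4\times4$ Pfaffians of the skew matrix with upper triangle
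\[(m_{ij})=\begin{pmatrix}y&A&t+C&-x_1\\&B&D&x_0\\&&z&-t\\&&&x_3\end{pmatrix},\]
where $A,B$ are cubics and $C,D$ are quadrics in $x_0,\dots,x_3$. Let $\cB$ be the affine space of quadruples $(A,B,C,D)$, and fix a general point of it.

A general skew matrix with entries of these degrees can be put in this form. Constant operations on the rows and columns $1,2,4$ remove $z$ from $m_{13},m_{23}$. After taking $y=m_{12}$ and $t=-m_{35}$ as coordinates, further such operations remove $y$ from $m_{14},m_{24}$ and $t$ from $m_{24}$. Now add linear multiples of row $5$ to rows $1,2$, and of rows $1,2$ to row $3$, and likewise for columns. This removes $t,y$ from $m_{13},m_{23}$ and changes the quadratic entries only by forms in the $x_i$. It remains to rescale and to rename the coordinates.

Put
\begin{align*}
f&=t^2+tC+x_3A,& a&=x_0(t+C)+x_1D,\\
g&=tD+x_3B,& b&=x_0A+x_1B.
\end{align*}
The equations of $X$ are
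\begin{equation}\label{X}
x_1z=f,\quad x_0z=-g,\quad x_3y=a,\quad ty=-b,\quad yz=AD-(t+C)B.
\end{equation}
Where an entry of the matrix is non-zero, the three Pfaffians involving it generate the other two.

\begin{lm}\label{sing}
$X$ is quasi-smooth of pure dimension three. Its singular points are the coordinate points $p_y$ and $p_z$, of types $\frac12(1,1,1)$ and $\frac13(1,1,2)$.
\end{lm}

\begin{proof}
The matrix defines a map $\C^7\times\cB\to\C^{10}$, which is a submersion wherever some $x_i\neq0$. The skew matrices of rank two form a smooth subvariety of codimension $3$, and the zero matrix has codimension $10>7$. By generic smoothness, the cone over $X$ is smooth of dimension four where some $x_i\ne0$. The action of $\C^*$ is free there.

If all $x_i$ vanish, then \eqref{X} gives $t=yz=0$, which leaves $p_y$ and $p_z$. Near $p_y$, set $y=1$ and solve the three equations involving $y$ for $x_3,t,z$. The local orbifold coordinates are then $x_0,x_1,x_2$. Near $p_z$, set $z=1$ and solve for $x_0,x_1,y$, which leaves $x_2,x_3,t$.
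\end{proof}

\subsection{The plan}
Eliminating $y$ and $z$ from \eqref{X} gives the quintic
\[V\colon\quad x_0f+x_1g=ta+x_3b=0\quad\text{in }\PP(1,1,1,1,2),\]
the two expressions being the same polynomial. It contains the irreducible surfaces
\[P=(x_0=x_1=0),\qquad E=(x_3=t=0),\qquad N=(x_3=a=0).\]
We shall show that $V$ is a terminal Fano $3$-fold with the following models.
\begin{equation}\label{table}
\begin{array}{c|cccc}
M&X&Y&Z&\widetilde Z\\\hline
\Ex(M)&\{P,E\}&\{P,N\}&\{N\}&\{E\}
\end{array}
\end{equation}
Lemma~\ref{game} will then join each model to the next, and the last to the first.

\section{The birational maps}

\subsection{Projecting from the two singular points}

\begin{lm}\label{V}
$V$ is terminal and $-K_V$ is ample. Moreover $X$ is a contraction of $V$ with $\Ex(X)=\{P,E\}$.
\end{lm}

\begin{proof}
The quintic is a general member of a linear system with base locus $P\cup E$, so it is smooth off $P\cup E$. The monomial $x_0t^2$ makes the coordinate point $p_t$ a singularity of type $\frac12(1,1,1)$. All other singular points lie in
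\[\Sigma=\bigl(P\cap(f=g=0)\bigr)\cup\bigl(E\cap(a=b=0)\bigr).\]
The curve $f=0$ in $P=\PP(1,1,2)$ is a smooth double cover of $\PP^1$, and $g$ does not vanish identically on it. The curve $a=0$ in $E=\PP^2$ is a smooth cubic, and $b$ does not vanish identically on it. Hence $\Sigma$ is finite.

At a point of $\Sigma$, either $x_0,x_1,f$ or $t,x_3,a$ are part of a local coordinate system on the ambient space. So the equation of $V$ has quadratic part of rank at least two. The point is thus an isolated $cA$ singularity, which is terminal \cite[Corollary 5.38]{KM}. Adjunction gives $-K_V=\mathcal O(1)$.

Over $V\setminus(P\cup E)$ the first four equations in \eqref{X} determine $y,z$ and imply the fifth. So the projection $X\dto V$ is an isomorphism over this set. The remaining points of $X$, other than $p_y$ and $p_z$, lie over $\Sigma$. By the fifth equation they form a set of dimension at most one.
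\end{proof}

\subsection{The quartic and its two models}
Substitute $t=x_3s$, where $s$ has weight one. Then $f=x_3F$ and $g=x_3G$, with
\[F=x_3s^2+sC+A,\qquad G=sD+B.\]
Define
\[
\begin{array}{lll}
Q\colon& x_0F+x_1G=sa+b=0&\text{in }\PP^4,\\[2pt]
Y\colon& x_1w=F,\quad x_0w=-G&\text{in }\PP(1,1,1,1,1,2),\\[2pt]
Z\colon& \xi_0x_1=\xi_1x_0,\quad \xi_0F+\xi_1G=0\quad&\text{in }\PP^4\times\PP^1.
\end{array}
\]
Let $p\in\PP^4$ be the point where all $x_i$ vanish, and let $\Pi$ be the plane $x_0=x_1=0$. We record two consequences of generality.
\begin{enumerate}
\item[(G1)] The cubic $3$-fold $T=(F=0)\subset\PP^4$, the surface $T_0=T\cap(x_0=0)$ and the curve $T\cap\Pi$ are smooth.
\item[(G2)] $F|_\Pi$ and $G|_\Pi$ span a pencil of integral cubic curves.
\end{enumerate}
The first follows from Bertini's theorem, the term $x_3s^2$ giving smoothness at $p$. For the second, $G|_\Pi$ is integral, and up to a linear change of $x_2,x_3$ the curve $F|_\Pi$ is a general cubic through $p$. In the $\PP^8$ of cubics through $p$ the non-integral ones form a set of dimension six, so a general line through $G|_\Pi$ misses them.

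\begin{lm}\label{YZ}
$Y$ and $Z$ are contractions of $V$, with $\Ex(Y)=\{P,N\}$ and $\Ex(Z)=\{N\}$. Every fibre of $Z\to\PP^1$ is an integral cubic surface.
\end{lm}

\begin{proof}
The formulae $s=t/x_3=-b/a$ and $t=x_3s$ give inverse isomorphisms
\[V\setminus N\cong Q\setminus(x_3=a=0),\]
under which $P$ corresponds to $\Pi$, and $E$ to $(x_3=0)$. The set removed from $Q$ is $(x_3=a=b=0)$, a cone over a finite set, so it is a curve.

By (G2), the set $\Sigma'=\Pi\cap(F=G=0)$ is finite. The projection $Z\to Q$ is an isomorphism away from $\Sigma'$ and has fibre $\PP^1$ over each point of $\Sigma'$. Forgetting $w$ identifies $Y$, minus the cone over $\Sigma'$, with $Q\setminus\Pi$. Hence $Y$ and $Z$ are complete intersection $3$-folds which, outside finitely many curves, are open subsets of $V$. They are therefore normal, and the contracted divisors are as stated.

A fibre of $Z\to\PP^1$ is a cubic surface in a hyperplane containing $\Pi$. It is integral because its section by $\Pi$ is.
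\end{proof}

\subsection{The class groups}

\begin{prop}\label{mfs}
$X$, $Y$ and $Z$ are models of $V$. The first two are Mfs over a point, and $Z\to\PP^1$ is a Mfs.
\end{prop}

\begin{proof}
We first show that the generic fibre $Z_\eta$ is smooth of Picard rank one. For any $\beta\in\cB$, let $\Omega_\beta\subset\PP^1$ be the set over which the equations of $Z$ define a smooth cubic surface. If it is non-empty, then $r(\beta)=\rk\Pic Z_\eta$ is the dimension of the $\pi_1(\Omega_\beta)$-invariant part of $H^2$ of a fibre. The sets $\Omega_\beta$ form a topological fibre bundle over a dense Zariski open subset of $\cB$, and $r$ is constant there.

Take $\beta_0=(A,0,C,0)$, so that $G=0$. Then $Z_\eta$ is the generic fibre of the blow-up of $T$ along $T\cap\Pi$. By (G1) and the Lefschetz theorem, this blow-up is smooth of Picard rank two. Hence $r(\beta_0)=1$. Finitely many loops generate $\pi_1(\Omega_{\beta_0})$. For $\beta$ close to $\beta_0$ they lie in $\Omega_\beta$ and have the same monodromy. So $r=1$ on a Euclidean neighbourhood of $\beta_0$, and therefore for general $\beta$.

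Since all fibres of $Z$ are integral, it follows that $\rk\Cl Z=2$. Now \eqref{rank} gives $\rk\Cl V=3$ and $\rk\Cl X=\rk\Cl Y=1$. On each of $X,Y,Z$, the space $\Cl\otimes\Q$ is thus spanned by Cartier divisors from the ambient space. So all three are $\Q$-factorial, with $\rho(X)=\rho(Y)=\rho(Z/\PP^1)=1$. By Lemma~\ref{models} they are terminal with $-K$ big, and so they are Mfs.
\end{proof}

\section{The relation between the models}

\subsection{The four links}

\begin{lm}\label{tilde}
There is a Sarkisov link over $\PP^1$ from $Z$ to a Mfs $\widetilde Z\to\PP^1$, which is a model of $V$ with $\Ex(\widetilde Z)=\{E\}$. The two fibrations are square equivalent.
\end{lm}

\begin{proof}
Let $W\to Z$ extract $N$, as in Lemma~\ref{models}. Then $\rho(W/\PP^1)=2$. The function $\lambda=x_1/x_0$ is non-constant on $N$, while $s/x_0=t/(x_0x_3)$ has a pole along $N$. So the centre of $N$ on $Z_\eta$ is $p$. As $W$ is terminal, $W_\eta$ is smooth, and it is therefore the blow-up of $Z_\eta$ at $p$.

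The surface $Z_\eta$ is given in the hyperplane $x_1=\lambda x_0$ by
\[x_3s^2+(C+\lambda D)s+A+\lambda B=0.\]
The divisor $E$ cuts on it the tangent section $x_3=0$, an integral cubic with a double point at $p$. So $E_\eta$ is a $(-1)$-curve on $W_\eta$, and $E_\eta+N_\eta\sim-K_{W_\eta}$. In particular $E$ is rigid. By Lemma~\ref{game}, the game on $W/\PP^1$ is a link from $Z$ to a Mfs $\widetilde Z/\PP^1$ obtained by contracting $E$.

The surface $W_\eta$ has Picard rank two and contains two $(-1)$-curves, so it is a del Pezzo surface, of degree two. Its Geiser involution exchanges $E_\eta$ and $N_\eta$. Hence $\widetilde Z_\eta\cong Z_\eta$ over $\C(\lambda)$.
\end{proof}

\begin{prop}\label{links}
The maps $X\dto Y$, $Y\dto Z$ and $X\dto\widetilde Z$ induced by $V$ are Sarkisov links.
\end{prop}

\begin{proof}
We apply Lemma~\ref{game} over a point three times, using \eqref{table}. Let $W'\to X$ extract $E$, so that $\Ex(W')=\{P\}$. The game on $W'$ has ends $X$ and $Y$. The game on $Z$ has ends $Z\to\PP^1$ and $Y$. The game on $\widetilde Z$ has ends $\widetilde Z\to\PP^1$ and $X$.
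\end{proof}

\subsection{Irrationality}
A smooth projective $3$-fold $M$ with $h^{1,0}=h^{3,0}=0$ has a principally polarised intermediate Jacobian $JM$. Say that $M$ is \emph{of curve type} if $JM$, with its polarisation, is a product of Jacobians of curves. We use three classical facts.
\begin{enumerate}[(a)]
\item A principally polarised direct factor of a product of Jacobians is a product of Jacobians. Being of curve type is a birational invariant. It holds for rational $3$-folds and fails for smooth cubic $3$-folds \cite{CG}.
\item In a smooth projective family the period map is algebraic \cite{Bo}, and the products of Jacobians form a closed subset of its target \cite{Ho}. So the fibres of curve type form a Zariski closed set.
\item In a projective degeneration over a disc, the specialisation map from the cohomology of the central fibre to the limit cohomology is a morphism of mixed Hodge structures. For a family of nodal curves, $\Gr^W_1H^1_{\lim}$, with its lattice and intersection form, is $H^1$ of the normalisation of the central fibre. See \cite[Chapter 11]{PS} for semistable families; in general, the specialisation map factors through a semistable model.
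\end{enumerate}

\begin{prop}\label{irr}
The general $X$ is not rational.
\end{prop}

\begin{proof}
Over a dense open set $\cB^\circ\subset\cB$, on which all the preceding results hold, the quartics $Q$ have resolutions forming a smooth projective family. These have $h^{1,0}=h^{3,0}=0$, being birational to terminal Fano $3$-folds. By (a) and (b), it is enough to show that they are not all of curve type. Suppose that they are.

Fix $(A,B,C,D)\in\cB^\circ$. The line $(A,\varepsilon B,C,\varepsilon D)$ in $\cB$ gives the family
\[x_0F+\varepsilon x_1G=0\quad\text{in }\PP^4\times\mathbb A^1.\]
Its central fibre is the union of $T$ and the hyperplane $x_0=0$, and is smooth along $U=T\setminus T_0$. Let $\cQ$ be a projective resolution of the total space that is an isomorphism over the smooth locus. Then $U$ is an open subscheme of $\cQ_0$, and all but finitely many fibres $\cQ_\varepsilon$ are smooth of curve type.

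A product of Jacobians is the Jacobian of a nodal curve of compact type. So by (b) and stable reduction, after a finite base change there is a family of nodal curves $\cC$ near $\varepsilon=0$ such that $J\cC_\varepsilon\cong J\cQ_\varepsilon$ as polarised families over $\varepsilon\ne0$. By (c), the lattice $\Lambda=\Gr^W_3H^3_{\lim}(\cQ_\varepsilon,\Z)$, taken modulo torsion, is the polarised Hodge structure of a product of Jacobians, up to a Tate twist.

Now consider the morphisms of mixed Hodge structures
\[H^3_c(U,\Z)\longrightarrow H^3(\cQ_0,\Z)\longrightarrow H^3_{\lim}(\cQ_\varepsilon,\Z).\]
Their composite preserves the cup product pairing, because $U$ has multiplicity one in $\cQ_0$. Since $T_0$ is a smooth cubic surface, there is an exact sequence
\[H^2(T_0,\Z)\longrightarrow H^3_c(U,\Z)\longrightarrow H^3(T,\Z)\longrightarrow0,\]
whose first term has weight two. Passing to $\Gr^W_3$, we obtain a morphism of Hodge structures $H^3(T,\Z)\to\Lambda$ that preserves the pairings. The pairing on $H^3(T,\Z)$ is unimodular, so this morphism is an isomorphism onto an orthogonal direct summand. Thus $JT$ is a polarised direct factor of a product of Jacobians, contrary to (a).
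\end{proof}

\subsection{Pliability and the circle}

\begin{proof}[Proof of Theorem~\ref{main}]
Part (i) is Lemma~\ref{sing}, part (ii) follows from Lemma~\ref{YZ} and Proposition~\ref{mfs}, and part (v) is Proposition~\ref{irr}. Lemma~\ref{tilde} and Proposition~\ref{links} give the following links, where $+$ marks a divisor that is extracted and $-$ one that is contracted.
\[\xymatrixcolsep{6pc}\xymatrixrowsep{3pc}
\xymatrix{
X\ar@{-->}[r]^{+E,\ -N}\ar@{-->}[d]_{+P}&Y\ar@{-->}[d]^{+P}\\
\widetilde Z/\PP^1\ar@{-->}[r]^{+E,\ -N}&Z/\PP^1}\]
The diagram commutes, since each arrow induces the identity of $\C(V)$. This proves (iii).

By adjunction $-2K_Y=\mathcal O_Y(2)$ is Cartier, whereas $X$ has a point of index three. So $X\not\cong Y$. Neither is square equivalent to $Z/\PP^1$, whose base is a curve. This proves (iv).
\end{proof}

\begin{rmk}
In \cite{AZ} the two fibrations are joined by a link that is an isomorphism on generic fibres. The resulting map $X\dto Z$ is given by $s=-y/x_0$, while the route through $Y$ gives $s=t/x_3$. These are the two roots of the equation
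\[x_0x_3s^2+(x_0C+x_1D)s+b=0\]
of $Q$, so that circle composes to the birational involution exchanging them. With the link of Lemma~\ref{tilde}, the two routes give the same birational map.
\end{rmk}

\end{document}
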